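\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cthm}{Theorem}
\newtheorem{ccor}[cthm]{Corollary}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\opn}{\operatorname}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Lt}{\otimes^{\mathrm{L}}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\depth}{\opn{depth}}
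\newcommand{\amp}{\opn{amp}}
\newcommand{\hgt}{\opn{ht}}
\newcommand{\Spec}{\opn{Spec}}
\newcommand{\Supp}{\opn{Supp}}

\begin{document}

\title[Koszul complexes and derived tensor products]{Koszul complexes and derived tensor products over Cohen-Macaulay DG-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaul proved that Koszul complexes over a Cohen-Macaulay DG-ring of constant amplitude are Cohen-Macaulay.
We replace the amplitude hypothesis by a necessary and sufficient one:
all Koszul complexes over $A$ are Cohen-Macaulay if and only if $\p\mapsto\depth(A_\p)$ is a codimension function.
We then pass from Koszul complexes to arbitrary derived base change,
showing that a derived tensor product of two such DG-rings is again one,
whenever it is noetherian and one factor has finite flat dimension over the base.
Over a quotient of a regular ring by a regular sequence, finite flat dimension can be weakened to boundedness of the tensor product; over a Gorenstein ring it cannot.
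The main tool is a K\"unneth formula for the first non-vanishing local cohomology module.
As an application, the rings that occur as $\HH^0$ of these DG-rings are exactly the quotients of Cohen-Macaulay rings.
\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}

Dividing a Cohen-Macaulay ring $A$ by elements $a_1,\dots,a_n$ can destroy the Cohen-Macaulay property if these elements do not form a regular sequence.
Shaul \cite{ShKos} discovered that this does not happen for the derived quotient, which is the Koszul complex
\begin{equation}\label{eqn:intro}
K(A;a_1,\dots,a_n)\cong A\Lt_{\ZZ[x_1,\dots,x_n]}\ZZ .
\end{equation}
His main result, \cite[Theorem 4.2]{ShKos}, says that (\ref{eqn:intro}) is a Cohen-Macaulay DG-ring for every sequence,
provided that $A$ is a Cohen-Macaulay DG-ring of \emph{constant amplitude}, meaning that $\amp(A_\p)$ does not depend on $\p\in\Spec(\HH^0(A))$.
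He also showed by an example that the proviso cannot simply be deleted.

This leaves two questions.
First, constant amplitude is not necessary, and is not even preserved by the construction:
the DG-ring $K(k[x,y,z];xy,xz)$ has amplitude $1$ at the generic point of the plane $x=0$, and amplitude $0$ at the generic point of the line $y=z=0$.
For which $A$ does the conclusion hold?
Second, (\ref{eqn:intro}) is the base change along one particular map, $\ZZ[x_1,\dots,x_n]\to\ZZ$.
Which maps can take its place? The two theorems below answer these questions.

\begin{cthm}\label{cthm:koszul}
For a commutative noetherian DG-ring $A$ with bounded cohomology, the following are equivalent:
\begin{enumerate}
\item $K(A;a_1,\dots,a_n)$ is Cohen-Macaulay for every finite sequence in $\HH^0(A)$.
\item $\depth(A_\q)=\depth(A_\p)+\hgt(\q/\p)$ for all primes $\p\subseteq\q$ of $\HH^0(A)$.
\item $A$ is Cohen-Macaulay, and for each maximal ideal $\m$ the number $\amp(A_\p)-\hgt(\m/\p)$ is the same for all minimal primes $\p\subseteq\m$.
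\end{enumerate}
\end{cthm}

We call such a DG-ring \emph{universally Cohen-Macaulay}.
Cohen-Macaulay rings, Gorenstein DG-rings, and Cohen-Macaulay DG-rings of constant amplitude are examples.
For a local DG-ring, the hypothesis of \cite{ShKos} amounts to the conditions of Theorem \ref{cthm:koszul} together with equidimensionality of $\HH^0(A)$.

\begin{cthm}\label{cthm:tensor}
Let $A\leftarrow P\xrightarrow{\varphi}Q$ be maps of commutative noetherian DG-rings with bounded cohomology, and suppose that $B=A\Lt_PQ$ is noetherian.
\begin{enumerate}
\item If $A$ and $Q$ are universally Cohen-Macaulay and $\varphi$ has finite flat dimension, then $B$ is universally Cohen-Macaulay.
The hypothesis on $Q$ may be weakened to: $\varphi$ is a Cohen-Macaulay map (Definition \ref{dfn:CMmap}).
\item A map of finite flat dimension which is essentially of finite type on $\HH^0$ preserves the universal Cohen-Macaulay property under every base change if and only if it is a Cohen-Macaulay map.
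\item If $P$ is the quotient of a finite-dimensional regular ring by a regular sequence, and $A$ and $Q$ are universally Cohen-Macaulay, then so is $B$ as soon as it has bounded cohomology.
This fails for some Gorenstein rings $P$, even when $A$, $Q$ and $B$ are rings.
\end{enumerate}
\end{cthm}

Part (1) requires no finite type assumption, no dualizing complex, and no Cohen-Macaulay assumption on $P$.
Shaul's theorem is the case where $\varphi$ is $\ZZ[x_1,\dots,x_n]\to\ZZ$ and $A$ has constant amplitude.
For homomorphisms of rings, our Cohen-Macaulay maps are those of Avramov, Foxby and Herzog \cite{AFH,AF98}.

For ordinary tensor products, the analogue of part (1) was proved by Bouchiba and Kabbaj \cite{BK} over a field, and by Bouchiba, Conde-Lago and Majadas \cite{BCM} under a flatness hypothesis.
Ning and Yang \cite{NY} recently studied the Cohen-Macaulay property of tensor products of DG-modules with finitely generated cohomology over a local DG-ring of constant amplitude.
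Our main construction is modelled on the relative dualizing complex of Avramov and Foxby \cite{AF97}, whose base change in the finite type DG setting is treated in \cite{ShTw}.
The dichotomy in part (3) parallels the one for Auslander's depth formula, which holds over complete intersections \cite{HW,Iy} and can fail over Gorenstein rings \cite{KLOT}.
Our counterexample is built from a complex of Jorgensen and \c{S}ega \cite{JS}.

Section \ref{sec:pre} fixes notation and collects standard facts.
In Section \ref{sec:depth} we attach to a local DG-ring $A$ the Matlis dual $W(A)$ of its first non-vanishing local cohomology module.
The dimension of $W(A)$ detects the local Cohen-Macaulay condition, and its support detects the universal one.
Section \ref{sec:koszul} uses this to decide when a given Koszul complex is Cohen-Macaulay, and to prove Theorem \ref{cthm:koszul}.
In Section \ref{sec:tensor} we prove a K\"unneth formula for $W$, Theorem \ref{thm:kunneth}, and deduce Theorem \ref{cthm:tensor}.

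Section \ref{sec:app} contains applications. The first extends the result of \cite{ShKos} on homotopy fibers.

\begin{ccor}\label{ccor:fiber}
Let $X\to Z\leftarrow Y$ be morphisms of locally noetherian schemes, one of which is locally essentially of finite type.
If $X$ and $Y$ are Cohen-Macaulay and $Z$ is nonsingular, then all local DG-rings of the derived fiber product of $X$ and $Y$ over $Z$ are Cohen-Macaulay.
\end{ccor}

The second concerns the method, introduced in \cite{ShKos}, of studying a ring by writing it as $\HH^0$ of a Cohen-Macaulay DG-ring.
Koszul complexes make this possible for quotients of Cohen-Macaulay rings. Using a theorem of Kawasaki \cite{Ka}, we prove a converse.

\begin{ccor}\label{ccor:H0}
A noetherian ring is $\HH^0$ of a universally Cohen-Macaulay DG-ring if and only if it is a quotient of a Cohen-Macaulay ring.
For rings with irreducible spectrum, the word ``universally'' may be omitted.
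\end{ccor}

\section{Preliminaries}\label{sec:pre}

\subsection{Commutative DG-rings}
DG-rings are non-positive and commutative, as in \cite[Section 1]{ShKos}, and gradings are cohomological; see \cite{YeBook} for background.
We write $\bar A=\HH^0(A)$. Ideals and primes of $A$ are those of $\bar A$, and $\bar A$-modules are regarded as DG-modules over $A$.
The DG-ring $A$ is noetherian if $\bar A$ is noetherian and each $\HH^i(A)$ is finitely generated over it.
By a \emph{local DG-ring} $(A,\m_A,k_A)$ we always mean a noetherian DG-ring with bounded cohomology such that $\bar A$ is local.
We denote by $\widehat A$ the completion of the \emph{ordinary} ring $\bar A$.
Derived tensor products of DG-rings are computed using commutative semi-free resolutions \cite[Theorem 3.21]{YeSq}, which are K-projective as DG-modules.

If $\sup(M)\le s$, $\sup(M')\le s'$ and $\inf(X)\ge t$, then truncation gives $\inf\RHom_A(M,X)\ge t-s$ and $\sup(M\Lt_AM')\le s+s'$, with
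\begin{align}
\HH^{t-s}(\RHom_A(M,X))&\cong\Hom_{\bar A}(\HH^s(M),\HH^t(X)),\label{eqn:bottom}\\
\HH^{s+s'}(M\Lt_AM')&\cong\HH^s(M)\otimes_{\bar A}\HH^{s'}(M').\label{eqn:top}
\end{align}

\subsection{Local cohomology and depth}
Let $(A,\m,k)$ be a local DG-ring. The local cohomology functor $\RG_A$ at $\m$ is given by tensoring over $A^0$ with the \v{C}ech complex on lifts of generators of $\m$; see \cite{ShComp}.
It does not lower $\inf$, it preserves boundedness, and its values have $\m$-torsion cohomology.
For an $\bar A$-module $N$ of finite length, the map $\RG_AX\to X$ becomes an isomorphism after applying $\RHom_A(N,-)$ or $N\Lt_A-$.
Hence, by (\ref{eqn:bottom}), for $X\in\DD^+(A)$ we have
\[
\depth(X):=\inf\RHom_A(k,X)=\inf\RG_AX,
\]
and if this number $t$ is finite then $\opn{Ext}^t_A(k,X)$ is the socle of $\HH^t(\RG_AX)$.

\subsection{Injectives over DG-rings}
Write $(-)^\vee$ for Matlis duality over $\bar A$.
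By \cite[Theorems 4.10 and 5.7]{ShInj}, there is a DG-module $E_A$, whose $\HH^0$ is the injective hull of $k$, such that naturally in $X\in\DD(A)$,
\begin{equation}\label{eqn:matlis}
\HH^i(\RHom_A(X,E_A))\cong\HH^{-i}(X)^\vee .
\end{equation}
In particular $E_A$ is bounded, has $\m$-torsion cohomology, and $\RHom_A(k,E_A)\cong k$.

\begin{lem}\label{lem:recognize}
If $X\in\DD^+(A)$ and $\RHom_A(k,X)\cong k[-e]$, then $\RG_AX\cong E_A[-e]$.
\end{lem}
\begin{proof}
We may assume that $e=0$ and $X=\RG_AX$. Then $\inf(X)=0$, and $\HH^0(X)$ has a one-dimensional socle.
By (\ref{eqn:matlis}) there is a morphism $X\to E_A$ which is non-zero on this socle.
It becomes an isomorphism after applying $\RHom_A(k,-)$.
Its cone is bounded below, has torsion cohomology and infinite depth, so it is zero.
\end{proof}

We set $D_A=\RHom_A(\RG_AA,E_A)\in\DD^{\mathrm b}(A)$. By adjunction and Lemma \ref{lem:recognize},
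\begin{equation}\label{eqn:DA}
\RHom_A(k,D_A)\cong k,\qquad \RG_AD_A\cong E_A .
\end{equation}

\subsection{Finiteness conditions}\label{sec:finite}
Let $A$ be noetherian. A DG-module $G$ has \emph{finite flat dimension} if there is an integer $f$ with $\inf(X\Lt_AG)\ge\inf(X)-f$ for all $X\in\DD^+(A)$.
By truncations and direct limits, it suffices to test this on finitely generated $\bar A$-modules.

Every bounded above DG-module with finitely generated cohomology has a semi-free resolution with finitely many generators in each degree.
Let $N$ be a finitely generated $\bar A$-module.
It follows that $\RHom_A(N,-)$ preserves $\DD^+_{\mathrm f}$, and that the evaluation morphisms
\begin{align}
\RHom_A(N,X)\Lt_AG&\to\RHom_A(N,X\Lt_AG),\label{eqn:tev}\\
N\Lt_A\RHom_B(Y,E_B)&\to\RHom_B(\RHom_A(N,Y),E_B)\label{eqn:hev}
\end{align}
are isomorphisms. Here $X\in\DD^+(A)$, $G$ has finite flat dimension, $B$ is a local DG-ring over $A$, and $Y\in\DD^+(B)$.
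Indeed, both are isomorphisms when $N$ is replaced by a finite semi-free DG-module, and in a given cohomological degree neither side is affected by the generators of very negative degree.
If $N=k$ is a residue field of $A$, we may compute with a semi-free DG-algebra resolution of $k$.
This shows that (\ref{eqn:hev}) is an isomorphism in $\DD(k\Lt_AB)$, and that the same holds for (\ref{eqn:tev}) when $G$ is a DG-module over an $A$-algebra $B$.

\begin{lem}\label{lem:noeth}
Let $A\leftarrow P\to Q$ be maps of noetherian DG-rings. If $\bar P\to\bar Q$ is essentially of finite type, then $A\Lt_PQ$ is noetherian.
\end{lem}
\begin{proof}
Choose $P[\mathbf x]=P[x_1,\dots,x_n]\to Q$ such that $\bar Q$ is a localization of the image of $\bar P[\mathbf x]$.
Let $U\subseteq P^0[\mathbf x]$ consist of the elements that become units in $\bar Q$. Inverting $U$ does not change the cohomology of $Q$.
Over $P'=U^{-1}P[\mathbf x]$ the DG-module $Q$ has finitely generated cohomology, so it has a degreewise finite semi-free resolution.
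Hence $A\Lt_PQ\cong U^{-1}A[\mathbf x]\Lt_{P'}Q$ has finitely generated cohomology over the noetherian ring $U^{-1}\bar A[\mathbf x]$.
\end{proof}

\subsection{Cohen-Macaulay DG-rings}
The depth of a local DG-ring $A$ is finite, and its sequential depth is $\depth(A)-\inf(A)$ \cite[Proposition 3.2]{ShKos}.
Thus $A$ is \emph{local-Cohen-Macaulay} in the sense of \cite{ShCM} if and only if
\[
\depth(A)=\dim(\bar A)+\inf(A).
\]
A noetherian DG-ring with bounded cohomology is \emph{Cohen-Macaulay} if all its localizations at primes are local-Cohen-Macaulay.

Let $a_1,\dots,a_n\in\bar A$ generate the ideal $I$. The Koszul complex $K=K(A;a_1,\dots,a_n)$ is defined by (\ref{eqn:intro}), using lifts to $A^0$.
It satisfies $\bar K=\bar A/I$, commutes with localization, is compact over $A$, and $\RHom_A(K,A)\cong K[-n]$; see \cite[Section 2]{ShKos}.

\section{Depth and local cohomology of DG-rings}\label{sec:depth}

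In this section $(A,\m,k)$ is a local DG-ring and $t=\depth(A)$.

\begin{dfn}
We set $W(A)=\HH^t(\RG_AA)^\vee=\HH^{-t}(D_A)$.
\end{dfn}

The torsion module $\HH^t(\RG_AA)$ has a non-zero finite-dimensional socle, so it is artinian.
Therefore $W(A)$ is a non-zero finitely generated $\widehat A$-module. It is the top cohomology of $D_A$.
We begin by computing its support.

\begin{lem}\label{lem:support}
Let $\PP\in\Spec(\widehat A)$ lie over $\p\in\Spec(\bar A)$. Then
\[
t\le\depth(A_\p)+\depth(\widehat A_\PP/\p\widehat A_\PP)+\dim(\widehat A/\PP),
\]
with equality if and only if $\PP\in\Supp W(A)$.
\end{lem}
\begin{proof}
Let $Y=\RHom_A(\bar A,A)\in\DD^+_{\mathrm f}(\bar A)$.
By (\ref{eqn:tev}), we have $Y_\p\cong\RHom_{A_\p}(\bar A_\p,A_\p)$ and $\RG_{\bar A}Y\cong\RHom_A(\bar A,\RG_AA)$.
The first isomorphism and adjunction give $\depth(Y_\p)=\depth(A_\p)$.
The second and (\ref{eqn:bottom}) give $\HH^t(\RG_{\bar A}Y)\cong\HH^t(\RG_AA)$.

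Let $\widehat Y=Y\otimes_{\bar A}\widehat A$, let $\Omega$ be a normalized dualizing complex over $\widehat A$, and set $Z=\RHom_{\widehat A}(\widehat Y,\Omega)$.
By local duality \cite[Chapter V]{RD}, $\sup(Z)=-t$ and $\HH^{-t}(Z)\cong W(A)$.
Thus $\sup(Z_\PP)\le-t$, with equality exactly when $\PP\in\Supp W(A)$.
The complex $\Omega_\PP[-\dim(\widehat A/\PP)]$ is a normalized dualizing complex over $\widehat A_\PP$, so local duality over that ring gives
\[
-\sup(Z_\PP)=\depth(\widehat Y_\PP)+\dim(\widehat A/\PP).
\]
Finally $\depth(\widehat Y_\PP)=\depth(Y_\p)+\depth(\widehat A_\PP/\p\widehat A_\PP)$, by the formula for depth along a flat local map \cite[Corollary 2.6]{Iy}.
\end{proof}

The inequality in the next result is known \cite[Lemma 2.26]{Mi}; what we need is the case of equality.

\begin{prop}\label{prop:extremal}
For every prime $\p$ of $\bar A$ we have
\begin{equation}\label{eqn:ineq}
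\depth(A)\le\depth(A_\p)+\dim(\bar A/\p).
\end{equation}
Equality holds if and only if $V(\p\widehat A)\subseteq\Supp W(A)$. In that case the formal fiber of $\bar A$ at $\p$ is Cohen-Macaulay.
\end{prop}
\begin{proof}
For any $\PP$ lying over $\p$,
\[
\depth(\widehat A_\PP/\p\widehat A_\PP)+\dim(\widehat A/\PP)\le\dim(\widehat A_\PP/\p\widehat A_\PP)+\dim(\widehat A/\PP)\le\dim(\bar A/\p).
\]
With Lemma \ref{lem:support} this gives (\ref{eqn:ineq}).
If (\ref{eqn:ineq}) is an equality, then so are all these inequalities, for every $\PP$ over $\p$.
Hence $\widehat A_\PP/\p\widehat A_\PP$ is Cohen-Macaulay and $\PP\in\Supp W(A)$.
The minimal primes of $\p\widehat A$ lie over $\p$, so $V(\p\widehat A)\subseteq\Supp W(A)$.
For the converse, apply Lemma \ref{lem:support} to a minimal prime $\PP$ of $\p\widehat A$ with $\dim(\widehat A/\PP)=\dim(\bar A/\p)$.
\end{proof}

We say that $\p$ is \emph{extremal} for $A$ if (\ref{eqn:ineq}) is an equality.

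\begin{prop}\label{prop:localCM}
Let $d=\dim(\bar A)$. The following are equivalent:
\begin{enumerate}
\item $A$ is local-Cohen-Macaulay.
\item There is an extremal prime $\p$ with $\dim(\bar A/\p)=d$.
\item $\dim W(A)=d$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\p$ be an associated prime of $\HH^{\inf(A)}(A)$. Then $\depth(A_\p)=\inf(A)$ by (\ref{eqn:bottom}), so
\begin{equation}\label{eqn:upper}
t\le\inf(A)+\dim(\bar A/\p)\le\inf(A)+d .
\end{equation}
If (1) holds these are equalities, which gives (2). Proposition \ref{prop:extremal} shows that (2) implies (3).
If (3) holds, apply Lemma \ref{lem:support} to some $\PP\in\Supp W(A)$ with $\dim(\widehat A/\PP)=d$.
Since every localization of $A$ has depth at least $\inf(A)$, we get $t\ge\inf(A)+d$. With (\ref{eqn:upper}) this gives (1).
\end{proof}

\section{Koszul complexes over Cohen-Macaulay DG-rings}\label{sec:koszul}

We first treat a single Koszul complex over an arbitrary local DG-ring.

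\begin{prop}\label{prop:oneKoszul}
Let $(A,\m,k)$ be a local DG-ring, let $I=(a_1,\dots,a_n)\subseteq\m$, and let $K=K(A;a_1,\dots,a_n)$. Then
\[
\depth(K)=\depth(A)-n,\qquad W(K)\cong W(A)/IW(A).
\]
Moreover, $K$ is local-Cohen-Macaulay if and only if $I$ is contained in a prime $\p$ which is extremal for $A$ and satisfies $\dim(\bar A/\p)=\dim(\bar A/I)$.
\end{prop}
\begin{proof}
Let $t=\depth(A)$. Since $K$ is compact and self-dual,
\[
\RG_KK\cong K\Lt_A\RG_AA\cong\RHom_A(K,\RG_AA)[n].
\]
By (\ref{eqn:bottom}), this has no cohomology below degree $t-n$, and in that degree its cohomology is $\Hom_{\bar A}(\bar A/I,\HH^t(\RG_AA))\ne0$.
This proves both formulas. Localizing, $\depth(K_\p)=\depth(A_\p)-n$ for all $\p\supseteq I$.
So $\p/I$ is extremal for $K$ exactly when $\p$ is extremal for $A$, and Proposition \ref{prop:localCM} gives the last claim.
\end{proof}

The following contains Theorem \ref{cthm:koszul}.

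\begin{thm}\label{thm:koszul}
For a noetherian DG-ring $A$ with bounded cohomology, the following are equivalent:
\begin{enumerate}
\item Every Koszul complex over $A$ is Cohen-Macaulay.
\item $\depth(A_\q)=\depth(A_\p)+\hgt(\q/\p)$ for all primes $\p\subseteq\q$.
\item $A$ is Cohen-Macaulay, and for each maximal ideal $\m$ the number $\amp(A_\p)-\hgt(\m/\p)$ is the same for all minimal primes $\p\subseteq\m$.
\item $\Supp W(A_\m)=\Spec(\widehat{A_\m})$ for every maximal ideal $\m$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (2) says that for each $\q$, all primes of $A_\q$ are extremal. By Proposition \ref{prop:oneKoszul} it implies (1).
Conversely, assume (1), and apply that proposition to $A_\q$ and a sequence generating $\p$.
The only prime containing $\p$ with the same coheight is $\p$ itself, so $\p$ is extremal for $A_\q$. This is (2).

If $\p$ is minimal, then $A_\p$ has cohomology of finite length, so $\depth(A_\p)=-\amp(A_\p)$.
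Hence a minimal prime $\p\subseteq\m$ is extremal for $A_\m$ if and only if
\begin{equation}\label{eqn:generic}
\amp(A_\p)-\hgt(\m/\p)=-\depth(A_\m).
\end{equation}
Together with Proposition \ref{prop:localCM}, this shows that (2) implies (3).
Assume (3). By Proposition \ref{prop:localCM}, some minimal prime satisfies (\ref{eqn:generic}), so all of them do.
Proposition \ref{prop:extremal} then gives (4).

Finally, assume (4), and let $\p\subseteq\q\subseteq\m$ with $\m$ maximal. Then $\p$ is extremal for $A_\m$. Using (\ref{eqn:ineq}) twice,
\begin{align*}
\depth(A_\m)&\le\depth(A_\q)+\hgt(\m/\q)\le\depth(A_\p)+\hgt(\q/\p)+\hgt(\m/\q)\\
&\le\depth(A_\p)+\hgt(\m/\p)=\depth(A_\m).
\end{align*}
All these are equalities, and (2) follows.
\end{proof}

\begin{dfn}
A noetherian DG-ring with bounded cohomology that satisfies the conditions of Theorem \ref{thm:koszul} is called \emph{universally Cohen-Macaulay}.
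\end{dfn}

By condition (2), this property is local, and it passes to localizations and to Koszul complexes.
In particular, (4) then holds at every prime.
By condition (3), a Cohen-Macaulay DG-ring with irreducible spectrum is universally Cohen-Macaulay.
The next result locates the hypothesis of \cite{ShKos}, and recovers the main theorem of that paper.

\begin{cor}\label{cor:constant}
A local DG-ring $A$ is Cohen-Macaulay of constant amplitude if and only if it is universally Cohen-Macaulay and $\bar A$ is equidimensional.
\end{cor}
\begin{proof}
Let $\p$ be a minimal prime. If $A$ is Cohen-Macaulay of constant amplitude, then (\ref{eqn:ineq}) reads $\dim(\bar A)+\inf(A)\le\inf(A)+\dim(\bar A/\p)$.
So $\dim(\bar A/\p)=\dim(\bar A)$ and $\p$ is extremal, and Proposition \ref{prop:extremal} gives condition (4) of Theorem \ref{thm:koszul}.
In the other direction, (\ref{eqn:generic}) gives $\amp(A_\p)=\dim(\bar A)-\depth(A)=\amp(A)$.
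Thus the support of $\HH^{\inf(A)}(A)$ contains every minimal prime, hence every prime.
\end{proof}

\begin{exa}
Let $R$ be a local ring with a normalized dualizing complex $\Omega$, placed in degrees $\le0$, and let $A=R\ltimes\Omega^{\oplus r}[1]$ be the trivial extension, with $r\ge1$.
Then $\RG_AA\cong\RG_RR\oplus E_R^{\oplus r}[1]$ over $R$, so $W(A)\cong\widehat R^{\oplus r}$ and $A$ is universally Cohen-Macaulay.
If $R$ is not equidimensional and $r\ge2$, then $A$ neither has constant amplitude nor is Gorenstein.

On the other hand, the Cohen-Macaulay DG-ring of \cite[Example 4.9]{ShKos} has two components of dimension one, with generic amplitudes $2$ and $0$. It violates condition (3).
\end{exa}

\section{Derived tensor products of Cohen-Macaulay DG-rings}\label{sec:tensor}

We start with a relative version of $W$.
Let $\varphi:P\to Q$ be a local map of local DG-rings which has finite flat dimension.
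We may assume that $Q$ is semi-free over $P$.
The homotopy fiber $F=k_P\otimes_PQ$ is a local DG-ring. Define
\[
\Lambda_\varphi=E_P\Lt_P\RG_QQ,\qquad D_\varphi=\RHom_Q(\Lambda_\varphi,E_Q).
\]
Since $\RG_QQ$ has finite flat dimension over $P$, both are bounded.

\begin{lem}\label{lem:relative}
Let $\delta=\depth(F)$.
\begin{enumerate}
\item $\sup(D_\varphi)=-\delta$, and $W(\varphi):=\HH^{-\delta}(D_\varphi)$ is a non-zero finitely generated $\widehat Q$-module.
\item $D_\varphi$ has finite flat dimension over $P$.
\item $\RHom_F(k_Q,k_P\Lt_PD_\varphi)\cong k_Q$.
\end{enumerate}
\end{lem}
\begin{proof}
For a finitely generated $\bar P$-module $N$, the isomorphisms (\ref{eqn:tev}) and (\ref{eqn:hev}) give
\begin{align}
\RHom_P(N,\Lambda_\varphi)&\cong N^\vee\Lt_P\RG_QQ,\label{eqn:rel1}\\
N\Lt_PD_\varphi&\cong\RHom_Q(N^\vee\Lt_P\RG_QQ,E_Q).\label{eqn:rel2}
\end{align}
For $N=k_P$ they hold in $\DD(F)$. Thus $\RHom_Q(F,\Lambda_\varphi)\cong\RG_FF$, and by adjunction
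\begin{equation}\label{eqn:rel3}
\RHom_Q(k_Q,\Lambda_\varphi)\cong\RHom_F(k_Q,F).
\end{equation}
The cohomology of $\Lambda_\varphi$ is torsion. So $\inf(\Lambda_\varphi)=\delta$, and $\HH^\delta(\Lambda_\varphi)$ has a finite-dimensional socle, hence is artinian. This proves (1).
By (\ref{eqn:rel2}), $\inf(N\Lt_PD_\varphi)\ge-\sup(\RG_QQ)$ for every $N$, which proves (2).
Finally, (\ref{eqn:rel2}) for $N=k_P$ and adjunction give
\[
\RHom_F(k_Q,k_P\Lt_PD_\varphi)\cong\RHom_Q(k_Q\Lt_F\RG_FF,E_Q)\cong\RHom_Q(k_Q,E_Q)\cong k_Q.\qedhere
\]
\end{proof}

We can now prove the K\"unneth formula.
Since neither map is assumed to be of finite type, we do not construct a base change morphism.
Instead we identify the local cohomology of $D_A\Lt_PD_\varphi$ by means of Lemma \ref{lem:recognize}.

\begin{thm}\label{thm:kunneth}
Let $\varphi:P\to Q$ be as above, and let $P\to A$ be a local map of local DG-rings.
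Let $\bb$ be a prime of $\bar A\otimes_{\bar P}\bar Q$ lying over $\m_A$ and $\m_Q$, and assume that $B=(A\Lt_PQ)_\bb$ is noetherian.
Put $e=\dim(k_A\otimes_{k_P}k_Q)_\bb$. Then
\begin{gather*}
\depth(B)=\depth(A)+\depth(F)+e,\\
W(B)\cong W(A)\otimes_{\widehat A}\widehat B\otimes_{\widehat Q}W(\varphi).
\end{gather*}
\end{thm}
\begin{proof}
Since $\varphi$ has finite flat dimension, $B$ has bounded cohomology.

\emph{Step 1. The ring $C=(k_A\otimes_{k_P}k_Q)_\bb$ is Gorenstein.}
It is noetherian, being a quotient of $\bar B$.
Choose a finitely generated subextension $k'\subseteq k_A$ of $k_P$ such that the maximal ideal of $C$ is generated by elements of $k'\otimes_{k_P}k_Q$.
Let $C'$ be the localization of the latter ring at the contraction of $\bb$.
Then $C'$ is Gorenstein \cite[Theorem 23.6]{Mat}, and $C'\to C$ is a flat local map whose closed fiber is a field.
So $C$ is Gorenstein \cite[Theorem 23.4]{Mat}.

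\emph{Step 2. Let $G=B\Lt_QD_\varphi$ and $X=D_A\Lt_AG$. Then $\RG_BX\cong E_B[-e]$.}
We have $G\cong(A\Lt_PD_\varphi)_\bb$, so $G$ has finite flat dimension over $A$ by Lemma \ref{lem:relative}(2).
In particular $X\in\DD^{\mathrm b}(B)$. Put
\[
F'=k_A\otimes_AB=(k_A\otimes_{k_P}F)_\bb,\qquad Y=k_P\Lt_PD_\varphi\in\DD^{\mathrm b}(F).
\]
As a localization of a free $F$-module, $F'$ has finite flat dimension over $F$, and $F'\Lt_Fk_Q\cong C$.
By adjunction, (\ref{eqn:tev}) over $A$, and (\ref{eqn:DA}), there are isomorphisms in $\DD(F')$
\[
\RHom_B(F',X)\cong\RHom_A(k_A,D_A\Lt_AG)\cong k_A\Lt_AG\cong F'\Lt_FY .
\]
By adjunction, (\ref{eqn:tev}) over $F$, and Lemma \ref{lem:relative}(3), it follows that
\begin{align*}
\RHom_B(C,X)&\cong\RHom_{F'}(C,F'\Lt_FY)\cong\RHom_F(k_Q,F'\Lt_FY)\\
&\cong F'\Lt_F\RHom_F(k_Q,Y)\cong C .
\end{align*}
Thus the cohomology of $\RHom_B(C,X)$ is the module $C$ in degree $0$, so this object is isomorphic to $C$ in $\DD(C)$ as well.
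By Step 1,
\[
\RHom_B(k_B,X)\cong\RHom_C(k_B,C)\cong k_B[-e],
\]
and Lemma \ref{lem:recognize} applies.

\emph{Step 3. Comparison of top cohomology.}
By Step 2 and (\ref{eqn:DA}), $\RG_BX\cong\RG_BD_B[-e]$.
Hence, naturally in $\bar B$-modules $N$ of finite length,
\[
N\Lt_B(B\Lt_AD_A)\Lt_B(B\Lt_QD_\varphi)\cong N\Lt_BD_B[-e].
\]
Let $M=W(A)\otimes_{\widehat A}\widehat B\otimes_{\widehat Q}W(\varphi)$, a non-zero finitely generated $\widehat B$-module.
We apply (\ref{eqn:top}), noting that $N$ is killed by powers of $\m_A$, $\m_Q$ and $\m_B$, so that tensor products with $N$ may be taken over the completions.
The left side has no cohomology above degree $-\depth(A)-\depth(F)$, and in that degree it has $N\otimes_{\widehat B}M$.
The right side has no cohomology above degree $e-\depth(B)$, and in that degree it has $N\otimes_{\widehat B}W(B)$.
For $N=k_B$ both modules are non-zero, so the two degrees agree.
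Taking $N=\bar B/\m_B^n$ and passing to the inverse limit gives $M\cong W(B)$.
\end{proof}

Let $\alpha$ and $\beta$ be the maps from $\Spec(\widehat B)$ to $\Spec(\widehat A)$ and to $\Spec(\widehat Q)$. The theorem gives
\begin{equation}\label{eqn:supp}
\Supp W(B)=\alpha^{-1}(\Supp W(A))\cap\beta^{-1}(\Supp W(\varphi)).
\end{equation}
So $B$ is local-Cohen-Macaulay if and only if this closed set has dimension $\dim(\bar B)$, and universally Cohen-Macaulay if and only if it is all of $\Spec(\widehat B)$.
The case $A=P$ of the theorem reads
\begin{equation}\label{eqn:AP}
\depth(Q)=\depth(P)+\depth(F),\qquad W(Q)\cong W(P)\otimes_{\widehat P}W(\varphi).
\end{equation}

\begin{dfn}\label{dfn:CMmap}
Let $\varphi:P\to Q$ be a map of finite flat dimension between noetherian DG-rings with bounded cohomology.
We call $\varphi$ \emph{Cohen-Macaulay} if for every prime $\q$ of $Q$, with contraction $\p$, the localization $\varphi_\q:P_\p\to Q_\q$ satisfies $\Supp W(\varphi_\q)=\Spec(\widehat{Q_\q})$.
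\end{dfn}

Let us compare this with the classical notion.
A local homomorphism of noetherian local rings $\varphi:P\to Q$ has a Cohen factorization $P\to P'\to\widehat Q$, in which $P'$ is complete, the first map is flat with regular closed fiber, and the second is surjective.
If $\varphi$ has finite flat dimension, then $g=\opn{pd}_{P'}(\widehat Q)$ is finite.
Such a map is Cohen-Macaulay at $\m_Q$, in the sense of \cite{AFH,AF98}, when $\opn{grade}_{P'}(\widehat Q)=g$.

\begin{prop}
In this situation $W(\varphi)\cong\opn{Ext}^g_{P'}(\widehat Q,P')$. Its support is $\Spec(\widehat Q)$ if and only if $\opn{grade}_{P'}(\widehat Q)=g$.
\end{prop}
\begin{proof}
Let $c=\dim(P'/\m_PP')$. By (\ref{eqn:rel3}) for the map $P\to P'$ and Lemma \ref{lem:recognize}, $E_P\Lt_P\RG_{P'}P'\cong E_{P'}[-c]$.
Since $\RG_QQ\cong\RG_{P'}P'\Lt_{P'}\widehat Q$, we get $\Lambda_\varphi\cong E_{P'}\Lt_{P'}\widehat Q[-c]$.
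Its lowest cohomology is $\opn{Tor}^{P'}_g(E_{P'},\widehat Q)\cong\opn{Ext}^g_{P'}(\widehat Q,P')^\vee$, which proves the first claim.
The support of this Ext module consists of the primes at which $\widehat Q$ has projective dimension $g$.
If these are all the primes in the support of $\widehat Q$, then $P'$ has depth at least $g$ at each of them, by the Auslander-Buchsbaum formula, so the grade is $g$.
The converse holds because grade does not decrease, and projective dimension does not increase, under localization.
\end{proof}

Parts (1) and (2) of Theorem \ref{cthm:tensor} are contained in the next result.

\begin{thm}\label{thm:tensor}
Let $\varphi:P\to Q$ be a map of finite flat dimension between noetherian DG-rings with bounded cohomology.
\begin{enumerate}
\item If $Q$ is universally Cohen-Macaulay, then $\varphi$ is Cohen-Macaulay.
\item If $\varphi$ is Cohen-Macaulay, $A$ is a universally Cohen-Macaulay DG-ring over $P$, and $A\Lt_PQ$ is noetherian, then $A\Lt_PQ$ is universally Cohen-Macaulay.
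\item If $\bar P\to\bar Q$ is essentially of finite type, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is Cohen-Macaulay.
\item $A\Lt_PQ$ is universally Cohen-Macaulay for every universally Cohen-Macaulay DG-ring $A$ over $P$.
\item $V\Lt_PQ$ is universally Cohen-Macaulay for every complete discrete valuation ring $V$ over $P$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
(1) By (\ref{eqn:AP}), $\Supp W(Q_\q)\subseteq\Supp W(\varphi_\q)$ for every $\q$.

(2) The DG-ring $A\Lt_PQ$ has bounded cohomology.
Given one of its primes, localize $A$, $P$ and $Q$ at the contractions and apply (\ref{eqn:supp}).
This verifies condition (4) of Theorem \ref{thm:koszul}.

(3) By (2) and Lemma \ref{lem:noeth}, (a) implies (b), and (b) implies (c).
Suppose that (a) fails at $\q$.
The complement of $\Supp W(\varphi_\q)$ is a non-empty open subset of the punctured spectrum of $\widehat{Q_\q}$.
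As the punctured spectrum is a Jacobson scheme, this subset contains a prime $\mathfrak Q$ with $\dim(\widehat{Q_\q}/\mathfrak Q)=1$.
The normalization $V$ of $\widehat{Q_\q}/\mathfrak Q$ is a complete discrete valuation ring, and is a $P$-algebra through $Q$.
Let $\bb$ be the preimage of $\m_V$ under the multiplication map $V\otimes_{\bar P}\bar Q\to V$, and let $B=(V\Lt_PQ)_\bb$.
The multiplication map extends to $\widehat B\to V$, and the kernel of this extension is a prime lying over $\mathfrak Q$.
By (\ref{eqn:supp}) it is not in $\Supp W(B)$, so (c) fails.
\end{proof}

If $P$ itself is universally Cohen-Macaulay, the finite type assumption is not needed for the converse either:
by (1) and (2), $\varphi$ is Cohen-Macaulay if and only if its base change $Q=P\Lt_PQ$ is universally Cohen-Macaulay.

It remains to ask whether finite flat dimension can be replaced by the weakest possible requirement, namely that the tensor product have bounded cohomology.
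The following theorem and example prove Theorem \ref{cthm:tensor}(3).

\begin{thm}\label{thm:ci}
Let $S$ be a regular ring of finite Krull dimension, and let $P=K(S;f_1,\dots,f_c)$, or $P=S/(f_1,\dots,f_c)$ for a regular sequence $f_1,\dots,f_c$.
Let $A$ and $Q$ be universally Cohen-Macaulay DG-rings over $P$.
If $B=A\Lt_PQ$ is noetherian with bounded cohomology, then it is universally Cohen-Macaulay.
\end{thm}
\begin{proof}
The second case reduces to the first along the quasi-isomorphism from the Koszul complex to the quotient.
Let $\xi_1,\dots,\xi_c$ be the exterior generators of $P$, and take $Q$ semi-free over $P$.
Then $B=A\otimes_PQ$, and $B'=A\otimes_SQ$ represents $A\Lt_SQ$.

The DG-ring $P\otimes_SP$ is the exterior algebra over $P$ on the cocycles $\eta_i=\xi_i\otimes1-1\otimes\xi_i$, of degree $-1$.
Filter it by the powers of the ideal $(\eta_1,\dots,\eta_c)$, which is the kernel of the multiplication map.
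Since $Q$ is free as a graded $P$-module, this induces on $B'=A\otimes_P(P\otimes_SP)\otimes_PQ$ a filtration by DG-ideals
\[
B'=J_0\supseteq J_1\supseteq\dots\supseteq J_{c+1}=0,\qquad J_i/J_{i+1}\cong B[i]^{\oplus\binom ci}.
\]
It follows that $\HH^0(B')=\HH^0(B)$, and that $B'$ is noetherian with bounded cohomology.
As $S$ has finite global dimension, $B'$ is universally Cohen-Macaulay by Theorem \ref{thm:tensor}.

For a prime $\bb$, the DG-module $(J_c)_\bb\cong B_\bb[c]$ has depth $\depth(B_\bb)-c$, while $(B'/J_c)_\bb$ has larger depth.
Hence $\depth(B'_\bb)=\depth(B_\bb)-c$, and condition (2) of Theorem \ref{thm:koszul} passes from $B'$ to $B$.
\end{proof}

\begin{exa}\label{exa:gorenstein}
We construct a one-dimensional Gorenstein local ring $P$, and finite Cohen-Macaulay $P$-algebras $A$ and $Q$, such that $A\Lt_PQ$ is a ring which is not Cohen-Macaulay.
The ring $R$ and the complex $T$ below are taken from \cite{JS}. That the rings of \cite{JS} lead to failures of the depth formula is due to \cite{KLOT}.

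Let $k$ be a field and let $\lambda\in k^\times$ have infinite order. Put
\[
R=k[x_1,x_2,x_3,x_4]/(x_1^2,\ x_2^2,\ x_3^2,\ x_4^2,\ x_3x_4,\ \lambda x_1x_3+x_2x_3,\ x_1x_4+x_2x_4).
\]
The degree two part $R_2$ has basis $x_1x_2,x_1x_3,x_1x_4$, and $R_3=0$, so $\dim_kR=8$. The matrices
\[
d_i=\begin{pmatrix}x_1&\lambda^ix_3\\x_4&x_2\end{pmatrix},\qquad i\in\ZZ,
\]
satisfy $d_id_{i+1}=0$, so they form a complex $T$ with terms $R^{\oplus2}$.
Each $d_i$, and its transpose, is injective on $R_0^{\oplus2}$ and maps $R_1^{\oplus2}$ onto $R_2^{\oplus2}$.
Its rank over $k$ is therefore $8$, and both $T$ and $\Hom_R(T,R)$ are exact.
So $T\otimes_R\omega$ is exact too, where $\omega=\Hom_k(R,k)$.

The ring $P=(R\ltimes\omega)[[t]]$ is Gorenstein of dimension one, and $T\otimes_RP$ is exact.
Hence $M=\opn{coker}(d_0\otimes P)$ has a free resolution with differentials $d_0,d_1,\dots$.
It is free over $k[[t]]$, so $Q=P\ltimes M$ is Cohen-Macaulay.
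Let $A=k[[t]][\epsilon]/(\epsilon^2)$, and let $P\to A$ be the $k[[t]]$-algebra map which kills $\omega$, sends $x_1$ to $(1+t)\epsilon$, and sends $x_2,x_3,x_4$ to $\epsilon$. Then
\[
d_i\otimes A=\epsilon U_i,\qquad U_i=\begin{pmatrix}1+t&\lambda^i\\1&1\end{pmatrix},\qquad\det(U_i)=1+t-\lambda^i .
\]
The kernel of $\epsilon U_i$ is $\epsilon A^{\oplus2}$ for all $i\ge0$, and for $i\ge1$ this is also its image.
Thus $\opn{Tor}^P_i(A,M)=0$ for $i\ge1$.
Since $\det(U_0)=t$, the module $A\otimes_PM$ contains $\epsilon A^{\oplus2}/\epsilon U_0A^{\oplus2}\cong k$.
So $A\Lt_PQ\cong A\ltimes(A\otimes_PM)$ is a local ring of dimension one and depth zero.
\end{exa}

\section{Applications to fiber products and to quotients of Cohen-Macaulay rings}\label{sec:app}

For ordinary rings, the results of Section \ref{sec:tensor} take the following form.

\begin{cor}\label{cor:rings}
Let $A\leftarrow P\to Q$ be local homomorphisms of noetherian local rings, with $A$ and $Q$ Cohen-Macaulay and $Q$ of finite flat dimension over $P$.
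Let $\bb$ and $e$ be as in Theorem \ref{thm:kunneth}, and assume that $B=(A\Lt_PQ)_\bb$ is noetherian.
Then $B$ is universally Cohen-Macaulay, and
\[
\max\{i\mid\opn{Tor}_i^P(A,Q)_\bb\ne0\}=\dim(\bar B)-\dim(A)-\dim(Q)+\depth(P)-e .
\]
\end{cor}
\begin{proof}
The first claim follows from (\ref{eqn:supp}) and Theorem \ref{thm:tensor}(1).
The left side of the formula is $\amp(B)=\dim(\bar B)-\depth(B)$, and $\depth(B)$ is given by Theorem \ref{thm:kunneth} and (\ref{eqn:AP}).
\end{proof}

Together with Lemma \ref{lem:noeth}, this proves Corollary \ref{ccor:fiber}, because a regular local ring has finite global dimension.
For $P$ regular and $A=k_P$, it reduces to the results of \cite[Section 5]{ShKos} on homotopy fibers and miracle flatness for rings.

Koszul complexes are the derived loci on which a matrix vanishes. The same conclusion holds for every rank condition, whatever the codimension of the locus.

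\begin{cor}
Let $A$ be universally Cohen-Macaulay, and let $\ZZ[X]\to A$ send a generic matrix $X$ to an arbitrary matrix over $A^0$.
For the ideal $I_r(X)$ of $r\times r$ minors, the DG-ring $A\Lt_{\ZZ[X]}\ZZ[X]/I_r(X)$ is universally Cohen-Macaulay.
\end{cor}
\begin{proof}
The ring $\ZZ[X]/I_r(X)$ is Cohen-Macaulay by \cite{HE}. Apply Theorem \ref{thm:tensor}.
\end{proof}

For the last application we use Kawasaki's theorem \cite[Theorem 1.3]{Ka}.
It states that a noetherian ring $R$ is a quotient of a Cohen-Macaulay ring if and only if:
\begin{enumerate}
\item[(a)] $R$ is universally catenary;
\item[(b)] all formal fibers of all local rings of $R$ are Cohen-Macaulay;
\item[(c)] every finitely generated $R$-algebra has open Cohen-Macaulay locus;
\item[(d)] $R$ has a codimension function, that is, a function $\Spec(R)\to\ZZ$ which increases by one along each inclusion of adjacent primes.
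\end{enumerate}

\begin{thm}\label{thm:H0}
A noetherian ring $R$ is isomorphic to $\HH^0(A)$ for some universally Cohen-Macaulay DG-ring $A$ if and only if it is a quotient of a Cohen-Macaulay ring.
\end{thm}
\begin{proof}
If $R=S/I$ with $S$ Cohen-Macaulay, take the Koszul complex over $S$ on generators of $I$, as in \cite{ShKos}.

Conversely, let $R=\HH^0(A)$. By Theorem \ref{thm:tensor}, $A[x_1,\dots,x_n]=A\Lt_\ZZ\ZZ[x_1,\dots,x_n]$ is universally Cohen-Macaulay, and so are the Koszul complexes over it.
Thus every finitely generated $R$-algebra $S$ is $\HH^0(K)$ for some universally Cohen-Macaulay $K$.
The function $\q\mapsto\depth(K_\q)$ is a codimension function on $\Spec(S)$, so $S$ is catenary. This gives (a) and (d).
Condition (b) follows from Proposition \ref{prop:extremal}, since all primes of all localizations of $A$ are extremal.

By the Nagata criterion \cite[Theorem 24.5]{Mat}, to prove (c) it is enough to show that if $S$ is a domain, then $S_f$ is Cohen-Macaulay for some $f\ne0$.
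Choose $f\ne 0$ such that the finitely many non-zero modules $\HH^i(K)$ become free over $S_f$, and let $s=\inf(K_{(0)})$.
For a prime $\q$ not containing $f$, all the $\HH^i(K_\q)$ are free over $S_\q$, and the lowest non-zero one is in degree $s$.
The truncation triangles of $K_\q$ then give $\depth(K_\q)=s+\depth(S_\q)$.
On the other hand, $\depth(K_\q)=\depth(K_{(0)})+\hgt(\q)=s+\hgt(\q)$. So $S_\q$ is Cohen-Macaulay.
\end{proof}

Corollary \ref{ccor:H0} follows, since Cohen-Macaulay DG-rings with irreducible spectrum are universally Cohen-Macaulay.
The local-Cohen-Macaulay condition admits a similar description.

\begin{cor}
A noetherian local ring $R$ of dimension $d$ is $\HH^0$ of a local-Cohen-Macaulay DG-ring if and only if it has a prime $\p$ such that $\dim(R/\p)=d$ and $R/\p$ is a quotient of a Cohen-Macaulay ring.
\end{cor}
\begin{proof}
Let $R=\HH^0(A)$ with $A$ local-Cohen-Macaulay. By Proposition \ref{prop:localCM} there is an extremal prime $\p$ with $\dim(R/\p)=d$.
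Let $K$ be the Koszul complex over $A$ on generators of $\p$.
By Propositions \ref{prop:extremal} and \ref{prop:oneKoszul}, $W(K)$ has full support, so Theorem \ref{thm:H0} applies to $\HH^0(K)=R/\p$.

Conversely, write $R/\p$ as a quotient of a Cohen-Macaulay local ring $S$ of dimension $c$.
The complex $X=\RHom_S(R/\p,S)\in\DD^+_{\mathrm f}(R/\p)$ has $\inf(X)=c-d$ and $\depth(X)=c$.
The smart truncation $\tau^{\le c}X$ has the same local cohomology in degrees $\le c$.
So $M=(\tau^{\le c}X)[c+1]$ is a bounded complex of $R$-modules in negative degrees, with $\inf(M)=-d-1$ and $\depth(M)=-1$.
The DG-ring $A=R\ltimes M$ satisfies $\HH^0(A)=R$ and $\depth(A)=-1=d+\inf(A)$.
\end{proof}

\begin{rem}
In particular, a noetherian local domain which is not universally catenary, or which has a formal fiber that is not Cohen-Macaulay, is not $\HH^0$ of any local-Cohen-Macaulay DG-ring.
We have not classified the rings with reducible spectrum that occur as $\HH^0$ of Cohen-Macaulay DG-rings which are not universally Cohen-Macaulay.
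\end{rem}

\end{document}
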